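# Limiting linear subspaces in normal crossing degenerations of hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X_s$ be a one-parameter family of complex hypersurfaces of degree $d\ge2$ in $\mathbb P^n$, and let $F_{X_s}$ be the scheme of $\mathbb P^r$'s in $X_s$, where $1\le r<n$. Its expected dimension is
$$m=(r+1)(n-r)-\binom{d+r}{r}.$$
A reducible or non-reduced $X_0$ usually contains far more $\mathbb P^r$'s than its neighbours. Those which come from the neighbours form the flat limit $F_{\lim}$ of the schemes $F_{X_s}$.

Consider, for instance, the cubic surfaces $H^2L=sD$, where $H$ and $L$ are planes and $D$ is general. The cubic $D$ meets the line $H\cap L$ in three points. Through each of them pass four lines of $H$ that are tangent to $H\cap D$ elsewhere, and each of these twelve lines is a limit twice. The other three limits are the tangents to $L\cap D$ at the three points. This suggests three questions. What is the picture for any $r$ and any number of multiple components? How general must the equations be? Does every component receive a limit?

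Katz [K] and Wu [W1] studied limiting lines. For arbitrary $r$, Wu [W2] described $F_{\lim}$ and computed its distribution when $X_0=KL$, with $K$, $L$ and the deformation all general. Multiple components appear in [W3], and [W4, Proposition 4.1] gives the distribution for $X_0=K^eL^f$, again for general data. Nishinou [N], following an idea of Katz, treated lines for a general degeneration of the quintic threefold to five hyperplanes.

We consider all degenerations
$$X_s=K_1^{e_1}\cdots K_l^{e_l}-sD+O(s^2).$$
Let $\sigma_i$ be the scheme of $\mathbb P^r$'s in $K_i$ on which $D$ factors in the same pattern as $X_0$; it is defined in Section 1. We prove that
$$F_{\lim}=\bigcup\sigma_i\ \text{ as sets},\qquad [F_{\lim}]=\sum e_i[\sigma_i]\ \text{ as cycles}$$
for general $K_i$ and $D$, and we give a closed formula for each term.

Our main result is that genericity can be dropped. The same description holds for **every** choice in which $K_1,\dots,K_l,D$ cross transversally along $X_0$, provided that
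$$n\ge d\quad(r=1),\qquad n\ge\binom{d+r-1}{r}+2\binom{d+r-2}{r-1}-1\quad(r\ge2).$$
For $d\ge3$ and $m\ge0$ it can fail whenever $n<\binom{d+r-1}{r}$. So the range is optimal for lines, and asymptotically optimal for each $r$ as $d\to\infty$. We do not determine the exact threshold for $r\ge2$.

We also answer the third question. Wu found by computer that when a cubic in $\mathbb P^8$ breaks into a quadric and a hyperplane, none of its $321{,}489$ three-planes tends to the quadric [W2, Example 4]. We determine all such cases for $d\ge3$. They occur only when $X_0$ is a hypersurface of degree $d-1$ plus a hyperplane, and one inequality decides them.

For smooth $X_0$, our statement about lines amounts to the de Jong–Debarre conjecture, recently proved by Yu [Y]. We borrow Yu's strategy of bounding the normal determinant of a swept variety on a cone of lines. Our situation involves several equations, on a space that is not complete, so we replace the Chern class inequality of [Y] by a vanishing theorem. Related vanishing arguments occur in [BS]. The passage from lines to $\mathbb P^r$'s adapts a tangency estimate of Beheshti and Riedl [BR], and the dimension count in Section 3 follows Debarre and Manivel [DM].

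Section 1 reduces the description of $F_{\lim}$ to a dimension estimate. Section 2 proves that estimate for transverse degenerations. Section 3 computes the class of $\sigma_i$ and decides when it is empty. The results are collected in Summary/Theorem 4.1, and Section 5 contains identities and examples.

## 1. Refined intersection products and limits in several components

Put $V=\mathbb C^{n+1}$ and $G=G(r+1,V)$, with universal subbundle $U$. Write $S_a=\operatorname{Sym}^aU^*$ and $r_a=\binom{a+r}{r}$. The fiber $S_a(\Lambda)$ is the space of forms of degree $a$ on $\Lambda$. A hypersurface and its equation share one letter, and the empty set has dimension $-\infty$.

Let $\Delta$ be a smooth curve with a function $s$ whose only zero is a simple zero at a point $0$. We shrink $\Delta$ around $0$ when convenient. Consider
$$X_s=K_1^{e_1}\cdots K_l^{e_l}-sD_s,\qquad D_0=D,\tag{1.1}$$
where $K_i\neq0$ has degree $k_i\ge1$, $e_i\ge1$, and $\sum e_ik_i=d$. Let $\mathcal F\subset G\times\Delta$ be the relative scheme of $\mathbb P^r$'s. Then $F_{\lim}$ is the special fiber of the scheme-theoretic closure of $\mathcal F|_{s\ne0}$.

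Let $\pi:P\to G$ be the fiber product of the bundles $\mathbb P(S_{k_i})$, with tautological line subbundles $T_i$. Multiplication of forms makes $T=\bigotimes T_i^{\otimes e_i}$ a subbundle of $\pi^*S_d$. Consider the total spaces
$$E=\bigoplus S_{k_i}\oplus S_d\ \text{ over }G,\qquad \widetilde E=\bigoplus T_i\oplus T\ \text{ over }P,$$
with fiber coordinates $(B_1,\dots,B_l,B)$ and $(u_1,\dots,u_l,u)$. The natural map $q:\widetilde E\to E$ is proper. Put
$$\widetilde C_i=\{u_i=0\},\qquad C_i=q(\widetilde C_i).$$

Over the open set where $B\neq0$ and $B_j\ne0$ for all $j\ne i$, the map $\widetilde C_i\to E$ is a closed embedding. Indeed, for a nonzero form $M$, the map $[A]\mapsto[A^{e_i}M]$ is injective and has injective differential. Hence $C_i$ is smooth over this open set, is birational to $\widetilde C_i$, and has codimension $r_d$ in $E$.

The forms $(K_1,\dots,K_l,D)$ define a section $\tau:G\to E$. We set
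$$\sigma_i=\tau^{-1}(C_i),\qquad \gamma_i=\tau^![C_i]\in A_m(\sigma_i).\tag{1.2}$$
Thus $\Lambda\in\sigma_i$ if and only if $\Lambda\subset K_i$ and there are nonzero $A_j\in S_{k_j}(\Lambda)$ with
$$K_j|_\Lambda\in\mathbb CA_j\ \text{ for all } j,\qquad D|_\Lambda\in\mathbb C\prod A_j^{e_j}.$$

Let $G_i\subset G$ consist of the planes contained neither in $D$ nor in any $K_j$ with $j\ne i$. Put $M_i=\prod_{j\neq i}K_j^{e_j}$. On $G_i$ the conditions defining $\sigma_i$ read
$$\Lambda\subset K_i,\qquad D|_\Lambda=A^{e_i}M_i|_\Lambda\ \text{ for some form }A.$$
For $l=2$ and $e_1=e_2=1$ these are the conditions of [W2].

Finally, let $R_{X_0}\in A_m(F_{X_0})$ be the localized top Chern class of the section $X_0$ of $S_d$, as in [W2].

**Theorem 1.3.** *Consider any degeneration (1.1).*

1. *We have $F_{\lim}\subset\bigcup\sigma_i$ as sets, and $R_{X_0}=\sum e_i\gamma_i$ in $A_m(F_{X_0})$.*
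2. *If $\dim\sigma_i\le m$ for all $i$, then $F_{\lim}=\bigcup\sigma_i$ as sets and $[F_{\lim}]=\sum e_i\gamma_i$ as cycles. If also $\dim(\sigma_i\setminus G_i)<m$, then $\gamma_i=[\sigma_i]$.*
3. *If $\dim\sigma_i>m$ for some $i$, then $F_{\lim}\ne\bigcup\sigma_i$ for some degeneration with the same $K_1,\dots,K_l,D$.*

*Proof of Theorem 1.3.* The hypersurface
$$\widetilde{\mathcal C}=\Big\{\prod u_i^{e_i}=su\Big\}\subset\widetilde E\times\Delta$$
is integral, and its fiber over $0$ is $\sum e_i[\widetilde C_i]$. Let $\mathcal C\subset E\times\Delta$ be its image. Over $s\ne0$, the variety $\mathcal C$ is the smooth graph $B=s^{-1}\prod B_i^{e_i}$. The map $\widetilde{\mathcal C}\to\mathcal C$ is birational, because nonzero $B_i$ determine the point of $P$. Pushing forward the divisor of $s$ gives
$$[\mathcal C_0]=\sum e_i[C_i].$$

The forms $(K_1,\dots,K_l,D_s)$ define a regular embedding $\tilde\tau:G\times\Delta\to E\times\Delta$. The scheme $\mathcal F'=\tilde\tau^{-1}(\mathcal C)$ lies in $\mathcal F$ and equals it over $s\ne0$. Its special fiber has support $\bigcup\sigma_i$. This gives the inclusion in (1). Since Gysin maps commute [F, Theorem 6.4],
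$$0^!\,\tilde\tau^![\mathcal C]=\tau^![\mathcal C_0]=\sum e_i\gamma_i.\tag{1.4}$$
Over $s\neq0$, the class $\tilde\tau^![\mathcal C]$ is the localized top Chern class of the section $X_s$ on $G\times\Delta$. The two classes in $A_{m+1}(\mathcal F)$ therefore differ by a class supported over $0$, which $0^!$ annihilates. This proves (1).

Every component of $\mathcal F'$ has dimension at least $m+1$. Under the hypothesis of (2), none lies over $0$, and after shrinking $\Delta$ all have dimension $m+1$. The equality of sets follows.

The multiplicities in $\tilde\tau^![\mathcal C]$ can now be computed over $s\ne0$. There $\mathcal C$ is smooth, so they are the lengths of $\mathcal F$ [F, Proposition 7.1]. Hence the left side of (1.4) is $[F_{\lim}]$. The equality holds for cycles, since $\dim\bigcup\sigma_i\le m$. As $C_i$ is smooth along $\tau(G_i)$, the same proposition gives the last assertion of (2).

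For (3), take $X_s=X_0-sD-s^2D'$ with $D'$ general. Then $X_1$ is a general hypersurface, so $\dim F_{\lim}\le m$. ∎

Call (1.1) *proper* if $\dim\sigma_i\le m$ and $\dim(\sigma_i\setminus G_i)<m$ for every $i$. In that case no two $\sigma_i$ share a component.

**Corollary 1.5.** *For general $K_1,\dots,K_l,D$, the degeneration is proper and each $\sigma_i$ is reduced.*

*Proof.* Let $\mathcal H$ be the vector space of all $(K_1,\dots,K_l,D)$. Evaluation $\mathcal H\times G\to E$ is a surjection of vector bundles. So the inverse image of $C_i$ is integral of codimension $r_d$. The conditions defining $G_i$ hold on a dense open subset of it. Take a general fiber over $\mathcal H$. ∎

## 2. Transverse degenerations

Call (1.1) *transverse* if, at each point of $X_0$, those of $K_1,\dots,K_l,D$ that vanish there have independent differentials. Put
$$N_j(\delta)=\binom{\delta+j-1}{j},\qquad N_j=N_j(d).$$

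**Theorem 2.1.** *Every transverse degeneration is proper if*
$$r=1,\ \ n\ge d,\qquad\text{or}\qquad r\ge2,\ \ n\ge N_r+2N_{r-1}-1.\tag{2.2}$$

We will treat the unknown forms $A_j$ as extra coordinates. This leads to the following setting.

Let $\mathbb V$ be the total space of $\bigoplus_{i=1}^b\mathcal O(\alpha_i)$ over $\mathbb P^{n'}$, where $b\geq 0$ and $\alpha_i\ge1$. It has homogeneous coordinates $x\neq0$ of weight one and $y_i$ of weight $\alpha_i$. A *$j$-plane* of $\mathbb V$ is a section over a $\mathbb P^j\subset\mathbb P^{n'}$, that is, a $\mathbb P^j$ together with forms of degrees $\alpha_i$ on it.

Let $W\subset\mathbb V$ be defined by weighted homogeneous equations $f_1,\dots,f_c$ of degrees $\delta_j\ge1$. A point of $W$ is *regular* if the Jacobian matrix has rank $c$ there. Set
$$w=n'+b-c,\qquad \iota=n'+1+\sum\alpha_i-\sum\delta_j.$$

**Lemma 2.3.** *Let $\Gamma$ be an irreducible closed family of lines in $W$, and let $Y$ be the closure of their union. Assume:*

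- *the lines of $W$ through a general point of $Y$ form a scheme finite over the $\mathbb P^{n'-1}$ of directions;*
- *the non-regular points on members of $\Gamma$ form a set of dimension at most $\beta$, where $\beta\ge-1$.*

*Then*
$$\dim\Gamma\le\max\{w+\iota-3,\ w+\beta-1,\ 2\beta-2\}.$$

*Proof of Lemma 2.3.* Let $t=\dim\Gamma+1-\dim Y$ be the dimension of the family of members through a general point of $Y$. The finiteness assumption gives $t+1\le\dim Y$. If $Y$ has no regular point, then $\dim Y\le\beta$, and so $\dim\Gamma\le2\beta-2$.

Otherwise $\rho=w-\dim Y\ge0$. If $t\le\rho+\beta$, then $\dim\Gamma\le w+\beta-1$. We may therefore assume
$$t\ge\rho+\beta+1.$$

*A ruled variety.* Let $\Gamma^\circ$ be the dense open set of smooth points of $\Gamma$ whose line contains a point at which the evaluation map to $Y_{\rm sm}$ is a submersion. Choose $p\in Y$ general. The members of $\Gamma$ through $p$ form a projective variety of dimension $t$, in which $\Gamma^\circ$ is dense.

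A point other than $p$ lies on only finitely many of these lines. So those meeting the non-regular locus form a closed subset of dimension at most $\beta$. Cut by $\beta+1$ general hyperplanes of $\mathbb P^{n'-1}$, choose a component, and resolve its singularities. We obtain a smooth projective variety $Z$ of dimension $t-\beta-1\geq\rho$. All its lines lie in the regular locus, and its general line belongs to $\Gamma^\circ$.

Let $\Sigma\to Z$ be the universal line and $g:\Sigma\to W$ the evaluation map. Let $\Sigma_0$ be the section contracted to $p$. The map $\Sigma\to\mathbb P^{n'}$ is generically finite onto its image, so $H=g^*\mathcal O(1)$ is nef and big.

Over $g^{-1}(Y_{\rm sm})$, the determinant of the conormal bundle of $Y$ in $W$ is a line subbundle of $g^*\Omega_W^\rho$. Extend it to a saturated subsheaf $\mathcal L$ on $\Sigma$. This sheaf is reflexive of rank one, hence invertible. It is trivial on $\Sigma_0$, because $\Sigma_0$ maps to the single smooth point $p$. Since $\operatorname{Pic}\Sigma=\mathbb ZH\oplus\operatorname{Pic}Z$ and $H|_{\Sigma_0}$ is trivial, we get
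$$\mathcal L\simeq H^{-a}\quad\text{for some }a\in\mathbb Z.$$

*An upper bound for $\dim\Gamma$.* The sheaf $\mathcal L$ is a subbundle outside codimension two, hence along a general fiber $\ell$. Let $T'\subset T_W|_\ell$ be the subbundle that agrees generically with $T_Y$. Then $\deg T_W|_\ell=\iota$ and $\deg T'=\iota-a$.

The tangent space to $\Gamma$ at $\ell$ injects into $H^0(T'/T_\ell)$ and generates $T'/T_\ell$ generically. This bundle therefore has no negative summand, and
$$\dim\Gamma\le h^0(T'/T_\ell)=(\iota-a-2)+(w-\rho-1).\tag{2.4}$$

*A lower bound for $a$.* On $\Sigma$ put
$$\mathcal A=(H^{-1})^{\oplus(n'+1)}\oplus\bigoplus H^{-\alpha_i},\qquad \mathcal E=\bigoplus H^{-\delta_j}.$$
By regularity, the Jacobian embeds $\mathcal E$ as a subbundle of $\mathcal A$. The Euler sequence embeds $g^*\Omega_W$ in $\mathcal A/\mathcal E$. So $\mathcal L$ gives a nonzero section of $\bigwedge^\rho(\mathcal A/\mathcal E)\otimes H^a$. There is an exact sequence
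$$0\to\operatorname{Sym}^\rho\mathcal E\to\operatorname{Sym}^{\rho-1}\mathcal E\otimes\mathcal A\to\cdots\to{\textstyle\bigwedge^\rho}\mathcal A\to{\textstyle\bigwedge^\rho}(\mathcal A/\mathcal E)\to0.$$

Suppose that $a<\rho$. After twisting by $H^a$, every term but the last is a sum of negative powers of $H$. By the Kawamata–Viehweg theorem [L, Theorem 4.3.1], the inverse of a nef and big line bundle has no cohomology in degrees below $\dim\Sigma$. Since $\dim\Sigma>\rho$, the last term then has no sections, a contradiction.

Thus $a\ge\rho\geq0$, and (2.4) gives $\dim\Gamma\le w+\iota-3$. ∎

Now fix a transverse degeneration. For nonempty $I\subset\{1,\dots,l\}$ put $M_I=\prod_{j\notin I}K_j^{e_j}$. In the total space of $\bigoplus_{i\in I}\mathcal O(k_i)$ over $\mathbb P^n$, define
$$W_I=\Big\{K_i=0\ (i\in I),\quad D=M_I\prod_{i\in I}y_i^{e_i}\Big\}.$$

Every point of $W_I$ is regular. To see this, write $Q=\prod y_i^{e_i}$. The $dK_i$ with $i\in I$ are independent, so a relation among the differentials must involve the last equation. Its $y$-part gives $M_I\,dQ=0$, whence $M_IQ=0$ and $D=0$. Its $x$-part puts $dD-Q\,dM_I$ in the span of the $dK_i$, $i\in I$. Now either $Q=0$, or $M_I=0$ and $dM_I$ is a combination of the differentials of the vanishing $K_j$. Both cases contradict transversality.

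In what follows, $W$ is either some $W_I$ or some smooth complete intersection $K_i\cap D\subset\mathbb P^n$. In the second case there are no $y$-coordinates. A plane of $W_I$ is *admissible* if $D$ does not vanish identically on it. Every plane of $K_i\cap D$ is declared admissible.

Let $\Pi$ be an admissible $j$-plane of $W$, parametrized by $x=x(u)$, $y_i=A_i(u)$. Let $\widehat W_\Pi$ be the affine scheme of pairs $(v,\widetilde A)$ such that $v\in V$, each $\widetilde A_i(u,z)$ is a form of degree $k_i$ with $\widetilde A_i(u,0)=A_i(u)$, and
$$f\big(x(u)+zv,\ \widetilde A(u,z)\big)=0\quad\text{for each equation } f \text{ of }W.$$
Give $v$ weight one, and give the coefficient of $z^\mu u^\alpha$ in $\widetilde A_i$ weight $\mu$. Then $\widehat W_\Pi$ is defined by homogeneous equations, and

$$\text{the origin is the only point of }\widehat W_\Pi\text{ with }v=0.\tag{2.5}$$

Indeed, if $v=0$, each $\widetilde A_i$ divides the nonzero polynomial $D(x(u))$. So it does not involve $z$.

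Restrict $v$ to a complement $V'$ of the subspace underlying $\Pi$, remove $v=0$, and divide by $\mathbb C^*$. We obtain a scheme $W_\Pi$ of the kind considered in Lemma 2.3. By (2.5), it is finite over $\mathbb P(V')$. Expanding forms in the monomials $u^\alpha$ identifies its points with the $(j+1)$-planes of $W$ containing $\Pi$. It likewise identifies its lines with the $(j+2)$-planes containing $\Pi$.

**Lemma 2.6.** *Let $r\ge2$. Let $\Gamma$ be an irreducible closed family of $r$-planes in $W$ with admissible general member. Let $\Gamma'$ and $\Gamma''$ be the closures of the families of $(r-1)$-planes and $(r-2)$-planes contained in its members. For general $\Pi\in\Gamma''$, the non-regular points of $W_\Pi$ belonging to $\Gamma'$ form a set of dimension at most $2N_{r-1}-r-1$.*

*Proof of Lemma 2.6.* Differentiating the equations of $W_\Pi$ shows that a point $\Lambda'$ is regular exactly when the map
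$$V\oplus\bigoplus_iS_{k_i-1}(\Lambda')\to\bigoplus_fS_{\deg f-1}(\Lambda'),\qquad(\dot v,\dot A)\mapsto\Big(\partial_xf\cdot\dot v+\sum_i\partial_{y_i}f\cdot\dot A_i\Big)_f\tag{2.7}$$
is onto. Here the sum over $i$ is absent for $K_i\cap D$. Using $V$ instead of $V'$ does not enlarge the image, as one sees by differentiating $f|_{\Lambda'}=0$ along $\Pi$. In particular, the condition does not depend on $\Pi$.

The target of (2.7) has dimension
$$\nu=\sum_fN_{r-1}(\deg f)\le2N_{r-1}.$$
The inequality holds because $\sum k_i\le d$, and $N_{r-1}(\delta)$ is a polynomial in $\delta$ with nonnegative coefficients and no constant term.

Let $\psi=(\psi_f)$ be a nonzero functional on the target, and let $\delta$ be the largest degree of an $f$ with $\psi_f\ne0$. Call $\psi$ *good* for the hyperplane $\{z=0\}\subset\Lambda'$ if $\psi_f(z^{\delta-1})\ne0$ for some $f$ of degree $\delta$. Powers of linear forms span $S_{\delta-1}(\Lambda')$, so any $\psi$ is good for a general hyperplane.

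Take a component of the locus in $\Gamma'$ where (2.7) is not onto, and form the variety of flags $\Pi\subset\Lambda'$ over it. On a dense open set of flags, some good $\psi$ annihilates the image of (2.7). The flag variety maps to $\Gamma''$, and this open set is dense in the fiber over a general $\Pi$. So it suffices to bound the set of $\Lambda'\supset\Pi$ that admit a good annihilator.

Fix a good $\psi$, written in the coordinates $(u,z)$. We claim that it annihilates the image of (2.7) at only finitely many points of $\widehat W_\Pi$.

Suppose not. The top-weight forms of the ideal of these points define a cone of positive dimension in $\widehat W_\Pi$. By (2.5), this cone contains a point $(v,\widetilde A)$ with $v\ne0$. If $b_i$ is the coefficient of $z^{k_i}$ in $\widetilde A_i$, then $(v,b)$ is a point of $W$. Consider the equations
$$\sum_f\psi_f(\partial_xf)=0,\qquad\sum_f\psi_f(z^{k_i-1}\partial_{y_i}f)=0.$$
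They have weights at most $\delta-1$ and $\delta-k_i$, respectively. Their parts of exactly these weights give
$$\sum_{\deg f=\delta}\psi_f(z^{\delta-1})\,df(v,b)=0.$$
This contradicts the regularity of $W$ and proves the claim.

As $[\psi]$ varies, these points fill a set of dimension at most $\nu-1$. Each $\Lambda'$ is represented by an $r$-dimensional family of points of $\widehat W_\Pi$, one for each choice of $v$. The lemma follows. ∎

*Proof of Theorem 2.1.* Write $m_j$ for the value of $m$ for $j$-planes. Put $\epsilon=0$ if $W=W_I$, and $\epsilon=1$ if $W=K_i\cap D$. We first show that, under (2.2), an irreducible closed family $\Gamma$ of $r$-planes in $W$ with admissible general member satisfies
$$\dim\Gamma\le m_r-\epsilon.\tag{2.8}$$

For $r=0$ this holds with no condition on $n$, since $w=n-1-\epsilon$. For $r=1$, we have $\iota\le n+1-d$. The finiteness required in Lemma 2.3 comes from (2.5). The lemma with $\beta=-1$ gives
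$$\dim\Gamma\le\max\{2n-d-3,\ n-3\}-\epsilon=m_1-\epsilon.$$

Let $r\ge2$. Condition (2.2) implies the corresponding condition for $r-2$. So $\dim\Gamma''\le m_{r-2}-\epsilon$ by induction.

For general $\Pi\in\Gamma''$, the members of $\Gamma$ containing $\Pi$ form a closed family of lines in $W_\Pi$, which lies over $\mathbb P^{n-r+1}$. A coordinate or equation of degree $\delta$ on $W$ produces $N_{r-1}(\delta)$ coordinates or equations on $W_\Pi$, of total degree $N_r(\delta)$. For $W_I$, the contributions of $y_i$ and $K_i$ cancel. The invariants of $W_\Pi$ therefore satisfy
$$w\le w_0:=n-r+1-N_{r-1},\qquad\iota\le\iota_0:=n-r+2-N_r.$$

Apply Lemma 2.3 to each component of this family. Its finiteness hypothesis follows from (2.5) for $(r-1)$-planes. By Lemma 2.6, we may take $\beta=2N_{r-1}-r-1$. Condition (2.2) gives $\beta-1\le\iota_0-3$ and $\beta\le w_0+1$. So the family has dimension at most
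$$w_0+\iota_0-3=m_r-m_{r-2}+2(r-1).$$
The $(r-2)$-planes of a given $r$-plane depend on $2(r-1)$ parameters. Counting flags now proves (2.8).

Let $\Lambda\in\sigma_i$. If $\Lambda\subset D$, it lies in $K_i\cap D$, and such planes form a set of dimension at most $m-1$.

Otherwise put $I=\{j:\Lambda\subset K_j\}$. Then $\Lambda$ lifts to an admissible plane of $W_I$. The group $\{\prod_{j\in I}\lambda_j^{e_j}=1\}$ has dimension $|I|-1$ and acts freely on the lifts by scaling the $y_j$. By (2.8), the planes with a given $I$ form a set of dimension at most $m-|I|+1$. The case $I=\{i\}$ is $\sigma_i\cap G_i$. Hence the degeneration is proper. ∎

The next statement shows that the leading term of (2.2) cannot be lowered. The construction is the familiar one of a conical hyperplane section; compare [BR].

**Proposition 2.9.** *Suppose $d\ge3$, $m\ge0$ and $n<N_r$. For any degrees and multiplicities with $k_1=1$, there is a transverse degeneration with $F_{\lim}\ne\bigcup\sigma_i$.*

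*Proof.* Take $K_1=x_n$ and $p=(1:0:\cdots:0)$, and let the other $K_j$ be general. The linear system of forms
$$D=\lambda x_0^{e_1}M_1+\Phi(x_1,\dots,x_{n-1})+x_nD''$$
has no base point, since $M_1(p)\ne0$. By Bertini's theorem, a general member gives a transverse degeneration.

The span of $p$ and any $\mathbb P^{r-1}$ in $\{x_0=x_n=\Phi=0\}$ belongs to $\sigma_1$. The expected dimension of this family of $\mathbb P^{r-1}$'s is $m+N_r-n>0$. A hypersurface of degree at least three contains linear spaces whenever their expected dimension is nonnegative [DM]. Thus $\dim\sigma_1>m$, and Theorem 1.3(3) applies. ∎

## 3. Formulas for $\sigma_i$

Write $s(\cdot)=c(\cdot)^{-1}$ for the Segre class, with $s_a=0$ for $a<0$. Define
$$p_{j,0}=1,\qquad p_{j,a}=-e_j^{\,a}\,c_{\rm top}(S_{k_j})\,s_{a-r_{k_j}}(S_{k_j})\quad(a\ge1).$$
For $a=(a_1,\dots,a_l)$ with $a_j\geq0$, let $|a|=\sum a_j$ and let $\binom{|a|}{a}$ be the multinomial coefficient.

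**Theorem 3.1.** *In the Chow ring of $G$,*
$$e_i\gamma_i=-\sum_{0<|a|\le r_d}\frac{a_i}{|a|}\binom{|a|}{a}\,c_{r_d-|a|}(S_d)\prod_{j=1}^lp_{j,a_j}.\tag{3.2}$$

*Proof of Theorem 3.1.* The variety $\widetilde C_i$ is the subbundle $\bigoplus_{j\ne i}T_j\oplus T$ of $\pi^*E$, and it maps birationally to $C_i$. Hence
$$\gamma_i=c_{\rm top}(S_{k_i})\;\pi_*\Big(c_{\rm top}(S_d/T)\prod_{j\ne i}c_{\rm top}(S_{k_j}/T_j)\Big).$$
With $h_j=c_1(T_j^*)$, we have
$$c_{\rm top}(S_d/T)=\sum_{b=0}^{r_d-1}c_b(S_d)\Big(\sum_je_jh_j\Big)^{r_d-1-b}.$$
The monomial $h_i^{a_i-1}\prod_{j\ne i}h_j^{a_j}$ occurs here with coefficient
$$\frac1{e_i}\,\frac{a_i}{|a|}\binom{|a|}{a}\,c_{r_d-|a|}(S_d)\prod_je_j^{a_j}.$$

We push forward one factor at a time. The class $h_j^{a-1}$ pushes forward to $s_{a-r_{k_j}}(S_{k_j})$. The class $c_{\rm top}(S_{k_j}/T_j)$ pushes forward to $1$, and
$$h_j\,c_{\rm top}(S_{k_j}/T_j)=-c_{\rm top}(S_{k_j}).$$
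So, with the powers of $e_j$ included, each factor $j\ne i$ contributes $p_{j,a_j}$. The factor $i$, together with $c_{\rm top}(S_{k_i})$, contributes $-p_{i,a_i}$. ∎

For $l=2$, this class was computed in [W2] and [W4]. The signs in (3.2) hide when it vanishes, so we decide that geometrically.

**Theorem 3.3.** *Let $d\ge3$ and $m\ge0$, and let $K_1,\dots,K_l,D$ be general. If $k_i\ne d-1$, then $\sigma_i\ne\emptyset$. If $k_i=d-1$, then $\sigma_i\neq\emptyset$ if and only if*
$$r(n-r)\ge\binom{d+r-1}{r-1}+\binom{d+r-2}{r-1}.\tag{3.4}$$

*Proof of Theorem 3.3.* If $k_i=d-1$, then $X_0=K_iL$ with $L$ a hyperplane. Every member of $\sigma_i$ contains a $\mathbb P^{r-1}$ lying in $L\cap K_i\cap D$. The $\mathbb P^{r-1}$'s of $L$ depend on $r(n-r)$ parameters, and the right side of (3.4) is the number of conditions imposed by $K_i$ and $D$. This proves necessity.

For existence, put $k=k_i$ and $\Lambda=\{x_{r+1}=\cdots=x_n=0\}$. In this proof $S_a$ means $S_a(\Lambda)$. Choose the $K_j$ with $j\ne i$, and a form $A$ of degree $k$, all nonzero on $\Lambda$. Set
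$$K_i=\sum_{a>r}x_a\kappa_a,\qquad D=A^{e_i}M_i+\sum_{a>r}x_a\theta_a,\qquad(\kappa_a,\theta_a)\in S_{k-1}\oplus S_{d-1}.$$
Then $(\Lambda,A|_\Lambda)$ solves the equations $K_i|_\Lambda=0$, $(D-A^{e_i}M_i)|_\Lambda=0$. Put $Q=(A^{e_i-1}M_i)|_\Lambda$. The differential of these equations in $(\Lambda,A|_\Lambda)$ is onto if the map
$$S_1^{\,n-r}\to S_k\oplus S_d/QS_k,\qquad(\lambda_a)\mapsto\sum\lambda_a(\kappa_a,\theta_a)\tag{3.5}$$
is onto. In that case the solution persists for all nearby data. So it suffices to prove that (3.5) is onto for general $\kappa_a,\theta_a$.

Let $\phi$ be a nonzero functional on the target. Let $\rho$ be the rank of the map
$$S_1\to(S_{k-1}\oplus S_{d-1})^*,\qquad\lambda\mapsto\phi(\lambda\,\cdot\,).$$
Asking that $\phi$ annihilate the image of (3.5) imposes $\rho(n-r)$ conditions on the $(\kappa_a,\theta_a)$. The kernel of the displayed map cuts out a $\mathbb P^{\rho-1}\subset\Lambda$, and $\phi$ factors through restriction to this subspace.

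Put $h_\rho(a)=\binom{a+\rho-1}{\rho-1}$. If $Q$ is nonzero on the subspace, the functionals that factor through it form a space of dimension $h_\rho(d)$. If $Q$ vanishes on it, the dimension is $h_\rho(d)+h_\rho(k)$. The second case requires $k<d$ and $\rho\le r$. It occurs for a family of subspaces of dimension at most $\rho(r-\rho)$, since a basis of such a subspace consists of $\rho$ vectors on the $r$-dimensional cone $Q=0$.

Counting $\phi$ up to scalars, we see that (3.5) is generically onto provided that
$$n-r\ge r+1-\rho+\frac{h_\rho(d)}{\rho}\qquad(1\le\rho\le r+1)$$
and, when $k<d$,
$$n-r\ge r-\rho+\frac{h_\rho(d)+h_\rho(k)}{\rho}\qquad(1\le\rho\le r).$$
The function $h_\rho(a)/\rho=(\rho+1)\cdots(\rho+a-1)/a!$ is convex in $\rho$. So only the endpoints need checking.

At $\rho=1$, both inequalities say $n-r\ge r+1$. This holds because
$$n-r\ge\frac{r_d}{r+1}\ge\frac{(r+2)(r+3)}6\ge r+1.$$
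At $\rho=r+1$, the first inequality says $m\ge0$. At $\rho=r$, the second is (3.4) if $k=d-1$. If $k\le d-2$, it follows from $m\geq 0$ and
$$\frac{h_r(d)+h_r(d-2)}{r}=\frac{r_d}{d+r}\Big(1+\frac{d(d-1)}{(d+r-1)(d+r-2)}\Big)\le\frac{r_d}{r+1}.$$
The last inequality is equivalent to $d(r+1)\le(d+r-1)(d+r-2)$, which holds for $d\ge3$. ∎

## 4. Summary of the main results

**Summary/Theorem 4.1.** *Consider a degeneration*
$$X_s=K_1^{e_1}\cdots K_l^{e_l}-sD+O(s^2)$$
*with arbitrary higher order terms. Assume one of the following.*

- *(a) The forms $K_1,\dots,K_l,D$ are general.*
- *(b) The degeneration is transverse, $r=1$, and $n\ge d$.*
- *(c) The degeneration is transverse, $r\ge2$, and $n\ge\binom{d+r-1}{r}+2\binom{d+r-2}{r-1}-1$.*

*Then each $\sigma_i$ is empty or of pure dimension $m$, no two share a component, and*
$$F_{\lim}=\bigcup\sigma_i\ \text{ as sets},\qquad[F_{\lim}]=\sum e_i[\sigma_i]\ \text{ as cycles}.$$
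*The class of $e_i[\sigma_i]$ is given by (3.2).*

*In case (a), each $\sigma_i$ is reduced. If moreover $d\ge3$ and $m\ge0$, then $\sigma_i$ is empty exactly when $k_i=d-1$ and (3.4) fails.*

*For $d\geq3$, $m\geq0$ and $n<\binom{d+r-1}{r}$, the description of $F_{\lim}$ fails for some transverse degeneration.*

*Proof.* Combine Theorem 1.3, Corollary 1.5, Theorems 2.1, 3.1 and 3.3, and Proposition 2.9. ∎

**Question.** The bound in (c) exceeds the necessary bound $N_r$ by a factor less than $1+2r/(d+r-1)$. Is every transverse degeneration proper as soon as $n\ge N_r$? For $r=1$ this is (b). For $r\ge2$ we leave it open.

## 5. Identities in characteristic classes and examples

**Corollary 5.1.** *Let $d=\sum e_jk_j$, and form the bundles $S_a$ and the classes $p_{j,a}$ from any vector bundle of rank $r+1$ in place of $U^*$. Then*
$$\sum_{0\le|a|\le r_d}\binom{|a|}{a}\,c_{r_d-|a|}(S_d)\prod_jp_{j,a_j}=0.$$

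*Proof.* On $G$, sum (3.2) over $i$ and use Theorem 1.3(1). For large $n$, the Chern classes of $U^*$ satisfy no relation in degree $r_d$. The identity therefore holds for polynomials. ∎

Identities of this kind for two components are due to Wu [W2], [W4].

**Example 1. Cubic surfaces.** For $X_0=H^2L$, formula (3.2) assigns $36-12=24$ lines to $H$ and $15-12=3$ to $L$, as in the introduction. Since $n=d=3$, these numbers count the limits with multiplicity for every transverse $D$.

**Example 2. Lines on quintic threefolds.** The terms of (3.2) with only $a_i$ nonzero give $1275$, $1300$ and $1575$ for a reduced component of degree $1$, $2$ and $3$. These are the numbers found in [K] and [W1] for two components. With more components the mixed terms enter, and general data give the following distributions.

| Degrees | Limiting lines in the components |
|---|---|
| $1,1,3$ | $920,\ 920,\ 1035$ |
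| $1,2,2$ | $995,\ 940,\ 940$ |
| $1,1,1,1,1$ | $1275-4\cdot220+6\cdot30=575$ in each |

Each row totals $2875$, and the last agrees with [N]. Here $n=d-1$, so by Proposition 2.9 transversality alone would not suffice.

**Example 3. Components without limits.** For $(d,r,n)=(3,3,8)$, inequality (3.4) would read $15\ge16$. This explains the vanishing in [W2, Example 4]: the intersection of the quadric, the hyperplane and $D$ contains no $\mathbb P^2$. The same happens for $(3,4,11)$ and $(3,6,18)$.

In general, the lower bound on $n-r$ imposed by (3.4) exceeds the one imposed by $m\geq0$ by
$$\binom{d+r}{r}\frac{r-(d^2-3d+1)}{(r+1)(d+r)(d+r-1)}.$$
So no component is missed when $r\le d^2-3d+1$. For fixed $d\ge3$, the displayed quantity tends to infinity with $r$. Hence, in every degree $d\ge3$, there are infinitely many pairs $(r,n)$ for which a general hypersurface contains $\mathbb P^r$'s and all of them tend to the hyperplane.

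## References

[BR] R. Beheshti and E. Riedl, *Linear subspaces of hypersurfaces*, Duke Math. J. 170 (2021); arXiv:1903.02481.

[BS] R. Beheshti and J. Starr, *Rational surfaces in index-one Fano hypersurfaces*, J. Algebraic Geom. 17 (2008).

[DM] O. Debarre and L. Manivel, *Sur la variété des espaces linéaires contenus dans une intersection complète*, Math. Ann. 312 (1998).

[F] W. Fulton, *Intersection Theory*, Springer, 1984.

[K] S. Katz, *Degenerations of quintic threefolds and their lines*, Duke Math. J. 50 (1983).

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[N] T. Nishinou, *Counting curves via degeneration*, arXiv:1108.2802.

[W1] X. Wu, *Chern classes and degenerations of hypersurfaces and their lines*, arXiv:alg-geom/9205003.

[W2] X. Wu, *Refined intersection products and limiting linear subspaces of hypersurfaces*, arXiv:alg-geom/9304002.

[W3] X. Wu, *Limiting linear subspaces on non-reduced hypersurfaces*, Duke Math. J. 74 (1994).

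[W4] X. Wu, *Residual intersections and some applications*, arXiv:alg-geom/9403001.

[Y] C. Yu, *Dimensions of Fano schemes of lines on hypersurfaces*, arXiv:2610.38812.
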